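\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{The Frobenius Problem, Lattice Width, and Lifts of Small Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the Frobenius number $g$ of relatively prime positive integers $a_1<\dots<a_n$, $n\ge3$. Let $1/\omega$ be the lattice width of the simplex $\{y\in\R^n_{\ge0}:\sum a_ky_k=1\}$. We prove that
\[ \omega-2a_n\ \le\ g\ \le\ x+\frac{a_{n-2}a_{n-1}a_n}{(n-2)\,x}+Ca_n \qquad\text{for every } x\ge\omega , \]
where $C$ is an absolute constant. For every $n$ the upper bound is sharp up to the value of $C$. It gives an asymptotic formula for $g$, uniformly in $n$, as soon as $g$ is large compared with $a_n^{3/2}/\sqrt n$, and this range is optimal. The proof combines a covering argument with finite Fourier analysis. We also determine $g$, for all inputs with $g\ge a_n$, up to a squared logarithmic factor. Finally, we give the best possible constant in the bound of Beck, Diaz and Robins: for pairwise relatively prime $1<a<b<c$,
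\[ g(a,b,c)\le\frac12\left(\sqrt{\tfrac12\,abc\,(a+b+c)}-a-b-c\right). \]
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 11D07, 11H06, 11P70.

\section{Introduction}

Let $A=\{a_1<\dots<a_n\}$ be a set of $n\ge3$ positive integers with greatest common divisor $1$, and let $S$ be the set of their nonnegative integer combinations. The \emph{Frobenius number} $g=g(A)$ is the largest integer outside $S$. Define $\omega=\omega(A)$ by
\begin{equation}\label{omega}
 \frac1\omega=\min\left(\max_k\frac{b_k}{a_k}-\min_k\frac{b_k}{a_k}\right),
\end{equation}
where the minimum is over all integers $b_1,\dots,b_n$ for which the fractions $b_k/a_k$ are not all equal. This minimum is the lattice width of the simplex
\begin{equation}\label{simplex}
 \left\{y\in\R_{\ge0}^n:\ a_1y_1+\dots+a_ny_n=1\right\}.
\end{equation}
The number $\omega$ is a product $a_ia_j$ divided by a positive integer. The choice $(0,\dots,0,1)$ shows that $\omega\ge a_n$.

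Beck, Diaz and Robins \cite{bdr} used Fourier--Dedekind sums to prove
\begin{equation}\label{bdr}
 g\le\frac12\left(\sqrt{a_1a_2a_3(a_1+a_2+a_3)}-a_1-a_2-a_3\right)
\end{equation}
for pairwise relatively prime generators (see \cite{wh} concerning this hypothesis). Like the general bounds in \cite{chmz,dixmier,eg,selmer}, it is quadratic in the generators. Their argument really produces a quadratic inequality whose constant term involves the product $a_1a_2a_3$. We find a sharp bound governed by such a triple product, for any number of generators and with no pairwise condition. Put
\[ \Pi=\frac{a_{n-2}\,a_{n-1}\,a_n}{n-2}\ . \]
Our main result, Theorem \ref{main}, is
\begin{equation}\label{mainineq}
 \omega-2a_n\ \le\ g\ \le\ x+\frac{\Pi}{x}+Ca_n\qquad\text{for every real } x\ge\omega ,
\end{equation}
with $C$ independent of $A$ and of $n$. Thus either $g\le2\sqrt\Pi+Ca_n$, or $g$ lies between $\omega$ and $\omega+\Pi/\omega$ up to $O(a_n)$. The crude choice $x=a_{n-1}a_n/(n-1)$ is always allowed, and it already gives the recent bound of Chen, Hu, Mao and Zhang \cite{chmz} up to $O(a_n)$.

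Kannan \cite{kannan} showed that $g+a_1+\dots+a_n$ is the covering radius of (\ref{simplex}), and $\omega$ is its first covering minimum in the sense of Kannan and Lov\'asz \cite{kl}. General comparisons of these two quantities lose a factor that grows with the dimension. In the plane, sharp inequalities between them and the area are due to Averkov and Wagner \cite{aw}. Our task is to reduce the problem to the plane with a loss that does not depend on $n$. Related results in additive number theory include Hamidoune's description \cite{hamidoune} of the sets with $g$ above roughly $a_n^2/n$, and the theorem of Dukes, Hegarty and Herke \cite{dhh} that the order of a basis of $\Z/m\Z$, if it is proportional to $m$, is close to $m/l$ for an integer $l$.

In Section \ref{covering} we compare $g$ with the covering radii of projections of (\ref{simplex}). In Section \ref{fourier} we show that when such a comparison is poor, a character of a finite group yields a projection of one more dimension and of much smaller volume. Section \ref{minima} draws two first consequences. In Section \ref{frobenius} we prove (\ref{mainineq}), show that it is sharp, and find the optimal constant in (\ref{bdr}).

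\section{The covering method}\label{covering}

It is convenient to describe a projection of (\ref{simplex}) by the images of the unit vectors.

\begin{definition}
A {\bf lift of rank $r$} of $A$ is a family of vectors $v_k=(a_k,b_k)\in\Z\times\Z^{r-1}$, $1\le k\le n$, which generates the group $\Z^r$. Its polytope is
\[ \cP=\conv(b_1/a_1,\dots,b_n/a_n)\subset\R^{r-1}. \]
We put $\delta=(r-1)!\vol\cP$, and we let $\mu$ be the least $t\ge0$ with $t\cP+\Z^{r-1}=\R^{r-1}$.
\end{definition}

We call the first coordinate of a vector its \emph{degree}. Let $\Sigma$ be the set of nonnegative integer combinations of the $v_k$, and $K$ the set of their nonnegative real combinations. The degrees of the elements of $\Sigma$ form $S$, and
\begin{equation}\label{conevol}
 \delta=r!\,\vol\{y\in K:\deg y\le1\}.
\end{equation}
Any vectors $v_k$ which generate a lattice of rank $r$ admitting a homomorphism $v_k\mapsto a_k$ form a lift in a suitable basis, because that homomorphism is onto $\Z$.

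The only lift of rank $1$ is $A$ itself, with $\mu=0$ and $\delta=1$. In rank $2$ the polytope is an interval, so
\begin{equation}\label{ranktwo}
 \mu=1/\delta\le\omega .
\end{equation}
Equality holds for some lift. Indeed, if the $b_k$ attain the minimum in (\ref{omega}), then the $(a_k,b_k)$ generate $\Z^2$, since passing to a proper sublattice would shorten the interval.

\begin{lemma}\label{lower}
Every lift of rank $r$ satisfies $g\ge\mu-ra_n$. In particular, $g\ge\omega-2a_n$.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Otherwise let $0<t<\mu$ and $\Lambda=\{0\}\times\Z^{r-1}$. There is a point $y\notin K+\Lambda$ of degree $t$. Write $y$ in terms of $r$ linearly independent $v_k$ and round the coefficients down. This gives $z\in\Z^r$ with $y-z\in K$ and $\deg z>t-ra_n$. If $\deg z$ were in $S$, we would have $z\in\Sigma+\Lambda$ and hence $y\in K+\Lambda$. So $g\ge\deg z$.
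\end{proof}

Next we bound the volume from below. Besides $\Pi$ we will use
\[ \Pi'=\frac{3\,a_1a_{n-1}a_n}{n}\ . \]

\begin{lemma}\label{volume}
Every lift of rank $r$ satisfies $\delta\ge(n-r+1)/(a_{n-r+1}\cdots a_n)$. In particular, $\omega\le a_{n-1}a_n/(n-1)$, and $\delta\ge1/\Pi$ in rank $3$. If the $a_k$ are distinct modulo $a_1$, then also $\delta\ge1/\Pi'$ in rank $3$.
\end{lemma}

\begin{proof}
The polytope $Q=\conv(0,v_1,\dots,v_n)$ has a triangulation which uses all these $n+1$ lattice points. It has at least $n-r+1$ simplices, so $r!\vol Q\ge n-r+1$ (Blichfeldt's inequality). Now triangulate $Q$ instead into simplices $\conv(0,v_{k_1},\dots,v_{k_r})$, and replace each $v_k$ by $v_k/a_k$. The new simplices have disjoint interiors and lie in the set in (\ref{conevol}). Each volume has been divided by at most $a_{n-r+1}\cdots a_n$. This proves the first claim.

For the last claim write $v_1=\nu v_0$ with $v_0$ primitive, and project onto $\Z^3/\Z v_0\cong\Z^2$. The $v_k$ are distinct modulo $v_1$, so they have $l\ge\max(3,n/\nu)$ distinct images, one of which is $0$. Twice the area of the convex hull of the images is at least $l-2\ge l/3\ge n/(3\nu)$. Cut this hull into triangles with common vertex $0$. To the triangle spanned by the images of $v_i$ and $v_j$ attach the simplex $\conv(0,v_1/a_1,v_i/a_i,v_j/a_j)$. Six times its volume equals twice the area of the triangle, multiplied by $\nu/(a_1a_ia_j)$. These simplices have disjoint interiors, so $\delta\ge n/(3a_1a_{n-1}a_n)$.
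\end{proof}

In rank $3$ the polytope is a polygon, and we can use the following result \cite[Theorems 2.1 and 2.2]{aw}. Its first assertion comes from \cite{hurkens}.

\begin{theorem}[Hurkens, Averkov--Wagner]\label{awthm}
Suppose that a planar convex body of area $\alpha$ and lattice width $W$ has no point of $\Z^2$ in its interior. Then $W\le1+2/\sqrt3$, and
\[ \alpha\le\frac{W^2}{2(W-1)}\ \text{ if }1<W\le2,\qquad
   \alpha\le\frac{3W^2}{3W+1-\sqrt{1+6W-3W^2}}\ \text{ if }W>2 . \]
\end{theorem}

The last fraction is at most $2$, by the inequality $2\sqrt u\le1+u$ with $u=1+6W-3W^2$.

Take a lift of rank $3$, and let $1/\xi$ be the lattice width of $\cP$. An integer linear form sends the points $b_k/a_k$ to fractions with denominators $a_k$, so $\xi\le\omega$. Theorem \ref{awthm} applies to a translate of $\mu\cP$, with $W=\mu/\xi$ and $\alpha=\mu^2\delta/2$.

Let $x\ge\omega$. If $\mu\le\xi$ or $\mu\le2/\sqrt\delta$, then clearly $\mu\le x+1/(\delta x)$. Otherwise $W>1$ and $\alpha>2$, which forces $W\le2$. The first area bound then reads $\mu\le\xi+1/(\delta\xi)$. Here $\xi\ge\mu/2>1/\sqrt\delta$, and $t+1/(\delta t)$ increases for $t\ge1/\sqrt\delta$, so we may replace $\xi$ by $x$. We have shown

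\begin{lemma}\label{plane}
Every lift of rank $3$ satisfies $\mu\le x+1/(\delta x)$ for all $x\ge\omega$.
\end{lemma}

To bound $g$ from above we must know how far $K$ has to be translated before all its lattice points belong to $\Sigma$. Such translates go back to Khovanskii \cite{khovanskii}. For quantitative versions see \cite{ah} and \cite[Appendix B]{sched}; the latter also works with a basis in which all generators have bounded coordinates.

Fix an integer $T\ge a_n$ and put $s=|S\cap[0,T]|$. Given a lift of rank $r$, let
\[ X=\{w\in\Sigma:\deg w\le T\}, \]
and choose $u_1,\dots,u_r\in X$ with $D=|\det(u_1,\dots,u_r)|$ as large as possible. The group $G=\Z^r/(\Z u_1+\dots+\Z u_r)$ has order $D$. It is generated by the image $\overline X$ of $X$, which contains $0$. For a finite set $Z$ we write $jZ$ for its $j$-fold sumset, with $0Z=\{0\}$.

\begin{definition}
The {\bf size} of the lift is $M=3^rD/s$. Its {\bf order} is the least $h\ge0$ with $h\overline X=G$.
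\end{definition}

We recall Kneser's theorem \cite{kneser}: if $Y,Z$ are nonempty subsets of a finite abelian group $G$ and $H$ is the stabilizer of $Y+Z$, then $|Y+Z|\ge|Y+H|+|Z+H|-|H|$. Suppose that $Z$ contains $0$ and generates $G$, and that $Y+Z\ne G$. Then $Z$ meets at least two cosets of $H$, so $|Y+Z|\ge|Y|+|Z|/2$. By induction,
\begin{equation}\label{growth}
 |jZ|\ge\frac{j+1}2\,|Z|\qquad\text{if } j\ge1 \text{ and } jZ\ne G .
\end{equation}

\begin{lemma}\label{upper}
Every lift of rank $r$ satisfies
\[ 1\le\frac{|G|}{|\overline X|}\le M\le\frac{(3T)^r\delta}{s},\qquad h\le2M,\qquad g<\mu+r(h+r)T . \]
\end{lemma}

\begin{proof}
Use coordinates with respect to $u_1,\dots,u_r$. By Cramer's rule and the choice of $D$, the set $X$ lies in $[-1,1]^r$. Each element of $G$ has at most $3^r$ representatives in this cube, so $|\overline X|\ge s/3^r$. By (\ref{conevol}) we have $D\le T^r\delta$. This proves the first chain of inequalities. If $h\ge2$, then (\ref{growth}) with $j=h-1$ gives $h\le2M$; if $h\le1$ this is trivial.

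Let $u=u_1+\dots+u_r$ and $z\in K\cap\Z^r$. By Carath\'eodory's theorem, $z$ is a nonnegative combination of $r$ of the $v_k$. Separating integer and fractional parts gives $z\in z_0+\Sigma$, where $z_0$ is a lattice point with coordinates in $[-r,r]$. Choose $y\in hX$ with the same image in $G$ as $z_0$. The coordinates of $z_0-y$ are integers that are at least $-(h+r)$. Hence $z_0+(h+r)u\in y+\Sigma$, and so $z+(h+r)u\in\Sigma$. Every integer $t\ge\mu$ is the degree of some such $z$, and $\deg u\le rT$. The bound for $g$ follows.
\end{proof}

\section{The Fourier method}\label{fourier}

Lemma \ref{upper} is weak when the order is large. We now show that a large order is always caused by a character. Write $\|\cdot\|$ for the distance to the nearest integer, and put
\[ \lambda(M)=2\,(2+\log M)^2 . \]
The next proof plays a large Fourier coefficient of an iterated sumset against its slow growth. This idea is taken from the rectification argument of Green and Ruzsa \cite{gr}.

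\begin{lemma}\label{character}
Let $Z\ni0$ generate a nontrivial finite abelian group $G$, let $|G|\le M|Z|$, and let $h$ be the least integer with $hZ=G$. Then there is a nonzero homomorphism $\chi:G\to\R/\Z$ with $\|\chi(w)\|\le\lambda(M)/h$ for all $w\in Z$.
\end{lemma}

\begin{proof}
Put
\[ \varepsilon=\min_{\chi\ne0}\max_{w\in Z}\|\chi(w)\|,\qquad k=3+\lfloor\log M\rfloor,\qquad J=\lfloor(h-1)/k\rfloor . \]
Let $1\le j\le J$ and $Y=jZ$, and write $\widehat Y(\chi)=\sum_{y\in Y}e^{2\pi i\chi(y)}$. Since $kj<h$, some $t\in G$ lies outside $kY$. Thus $\sum_\chi\widehat Y(\chi)^ke^{-2\pi i\chi(t)}=0$, and Parseval's identity gives
\[ |Y|^k\le|G|\,|Y|\,\max_{\chi\ne0}|\widehat Y(\chi)|^{k-2}. \]
So some $\chi\neq0$ has $|\widehat Y(\chi)|\ge M^{-1/(k-2)}|Y|\ge|Y|/e$. Pick $w\in Z$ with $\|\chi(w)\|\ge\varepsilon$. Comparing the Fourier coefficients of $Y$ and $Y+w$, we find
\[ \frac{4\varepsilon|Y|}{e}\le\left|1-e^{2\pi i\chi(w)}\right||\widehat Y(\chi)|\le2\,|(Y+w)\setminus Y|\le2\left(|Y+Z|-|Y|\right). \]
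Multiplying over $j$ gives $(1+2\varepsilon/e)^J\le M$. As $0<\varepsilon\le\frac12$, concavity gives
\[ \log(1+2\varepsilon/e)\ge2\varepsilon\log(1+1/e)\ge\varepsilon/2 . \]
Hence $\varepsilon J\le2\log M$, and
\[ \varepsilon h\le\varepsilon k(J+1)\le(3+\log M)\left(2\log M+\tfrac12\right)\le\lambda(M). \qedhere \]
\end{proof}

Return to a lift of rank $r$. Suppose that $\chi$ is a nonzero homomorphism $G\to\R/\Z$ with $\|\chi\|\le\varepsilon<\frac13$ on $\overline X$, and regard it as a function on $\Z^r$. For $w\in X$ let $\theta(w)\in[-\varepsilon,\varepsilon]$ represent $\chi(w)$. Then
\begin{equation}\label{additive}
 \theta(w+w')=\theta(w)+\theta(w')\qquad\text{whenever } w,\ w',\ w+w'\in X,
\end{equation}
because the two sides differ by an integer of absolute value less than $1$. Also $\theta(u_i)=0$ for all $i$, while $\theta(v_k)\ne0$ for some $k$.

Consider the vectors $v_k'=(v_k,\theta(v_k))$. They lie in the lattice
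\[ \{(z,t)\in\Z^r\times\R:\ t\equiv\chi(z)\bmod1\}, \]
which has covolume $1$. By (\ref{additive}), their nonnegative integer combinations of degree at most $T$ form the set $X'=\{(w,\theta(w)):w\in X\}$. It contains all $(u_i,0)$ and a vector with nonzero last coordinate. So the $v_k'$ generate a lattice of rank $r+1$ and covolume at least $1$, and they define a lift. Expansion along the last coordinate shows that any $r+1$ vectors of $X'$ have determinant at most $(r+1)\varepsilon D$ in absolute value. The new lift therefore has size at most $3(r+1)\varepsilon M$. With Lemma \ref{character} we obtain

\begin{lemma}\label{lifting}
If a lift of rank $r$ has size $M$ and order $h>3\lambda(M)$, then there is a lift of rank $r+1$ whose size, for the same $T$, is at most
\[ \frac{3(r+1)\,\lambda(M)\,M}{h}\ . \]
\end{lemma}

This lemma takes the place of a Freiman-type theorem for iterated sumsets, such as that of Tao and Vu \cite{tv}, and it keeps all constants explicit.

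\section{The covering minima}\label{minima}

In this section $T=a_n$. For the lift of rank $1$ we then have $G=\Z/a_n\Z$ and $|\overline X|\ge n$. Each residue class contains an element of $S$ that is at most $ha_n$, so $g<ha_n$. Lemma \ref{character} provides a character $\chi(t)=\beta t$ with $\|\chi\|\le\varepsilon=\lambda(a_n/n)/h$ on $\overline X$.

We claim that $\omega\ge a_n/(4\varepsilon)$. If $\varepsilon\ge\frac14$, this follows from $\omega\ge a_n$. Otherwise write $\theta(a_k)=\beta a_k-b_k$ with $b_k\in\Z$. By (\ref{additive}) we have $\lfloor a_n/a_k\rfloor\,|\theta(a_k)|\le\varepsilon$, and so $|\beta-b_k/a_k|\le2\varepsilon/a_n$. These fractions are not all equal, since $\theta$ vanishes at $a_n$ but not on all of $A$. The claim follows, and together with Lemma \ref{lower} it gives

\begin{theorem}\label{logthm}
For every $A$,
\[ \omega-2a_n\le g\le8\,\omega\left(2+\log\frac{a_n}{n}\right)^2 . \]
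\end{theorem}

For $d\ge1$ let $\mu_d$ be the supremum of $\mu$ over all lifts of rank at most $d+1$. For $d<n$ this is the $d$-th covering minimum \cite{kl} of (\ref{simplex}), and $\mu_1=\omega$.

\begin{theorem}\label{hierarchy}
Let $M_0=3a_n/n$. For every $d\ge1$,
\[ \mu_d-(d+1)a_n\ \le\ g\ \le\ \mu_d+7(d+2)^2(2+\log M_0)^2M_0^{1/(d+1)}a_n . \]
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{lower}. Put $h_0=3(d+2)\lambda(M_0)M_0^{1/(d+1)}$. The lift of rank $1$ has size at most $M_0$. As long as the current lift has rank at most $d+1$ and order greater than $h_0$, Lemma \ref{lifting} raises the rank by one and divides the size by more than $M_0^{1/(d+1)}$. Sizes are at least $1$, so this cannot happen $d+1$ times. Hence some lift of rank at most $d+1$ has order at most $h_0$. Lemma \ref{upper} gives $g<\mu_d+(d+1)(h_0+d+1)a_n$.
\end{proof}

\noindent{\it Remark.} Theorem \ref{awthm} gives $\mu_2\le(1+2/\sqrt3)\,\omega$. So Hurkens's planar constant applies to any number of generators:
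\[ g\le\left(1+\tfrac2{\sqrt3}\right)\omega+O\!\left(a_nM_0^{1/3}\log^2M_0\right). \]

\section{The Frobenius problem}\label{frobenius}

Theorem \ref{hierarchy} with $d=2$, combined with Lemmas \ref{volume} and \ref{plane}, gives (\ref{mainineq}) with a larger error term. To reduce the error to $O(a_n)$ we use a compensation. A lift of rank $3$ with large order must have large area, and large area improves Lemma \ref{plane}.

\begin{theorem}\label{main}
Let $n\ge3$, and let $a_1<\dots<a_n$ be relatively prime positive integers. Then, for every real $x\ge\omega$,
\[ \omega-2a_n\ \le\ g\ \le\ x+\frac{\Pi}{x}+Ca_n ,\qquad \Pi=\frac{a_{n-2}a_{n-1}a_n}{n-2}\ , \]
where $C$ is an absolute constant; one may take $C=10^{13}$. If the $a_k$ are distinct modulo $a_1$, for instance if they generate $S$ minimally, then $\Pi$ may be replaced by $\Pi'=3a_1a_{n-1}a_n/n$.
\end{theorem}

\begin{proof}
Only the upper bound remains. Write $N=a_n$. For the first assertion put $m=a_{n-2}$ and $k=n-2$. For the second put $m=a_1$ and $k=n-1$, and read $\Pi'$ for $\Pi$ throughout. In both cases the image $Z$ of $\{a_1,\dots,a_{n-1}\}$ in $\Z/m\Z$ contains $0$ and has at least $k$ elements, and $\Pi\ge ma_{n-1}N/k$.

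\emph{Counting small elements of $S$.} Let $d=\gcd(a_1,\dots,a_{n-1})$ and $j=\lfloor N/a_{n-1}\rfloor$. Every class in $jZ$ contains an element of $S\cap[0,N]$.

Suppose that $jZ$ is the whole group $d\Z/m\Z$ generated by $Z$. Then $S$ contains all multiples of $d$ from $N$ on. Adding $0,N,\dots,(d-1)N$ to them shows that $g<dN$. Choose integers $b,b'$ with $b'd-bN=1$. Using $b/d$ for the first $n-1$ fractions in (\ref{omega}) and $b'/N$ for the last, we get $\omega\ge dN>g$, and we are done.

Otherwise (\ref{growth}) gives $|jZ|\ge kN/(2a_{n-1})$. Each of these classes contains at least $N/m$ elements of $S\cap[0,2N]$. We take $T=2N$ from now on, so that $s\ge N^3/(2\Pi)$. By Lemma \ref{upper}, every lift of rank $r$ has size
\begin{equation}\label{size}
 M\le2\cdot6^r\,\delta\,\Pi\,N^{r-3}.
\end{equation}

On $x\ge\omega$ the function $x+\Pi/x$ is least at $x=\max(\omega,\sqrt\Pi)$, so we fix this value of $x$. Put
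\[ y=\frac{\Pi}{xN},\qquad z=y+C,\qquad L=\lambda(12z^2). \]
At $z=10^{13}$ we have $L<10^4$, and $z/L^2$ increases from there on. Therefore
\begin{equation}\label{numeric}
 z>80000\,L^2 .
\end{equation}
Assume, for a contradiction, that $g>x+zN$.

\emph{Rank two.} We claim that some lift of rank $2$ has size at most $72Lz$. If $x=\omega$, take a lift with equality in (\ref{ranktwo}); by (\ref{size}) its size is at most $72y$.

If $x=\sqrt\Pi$, then $x=yN$, and by (\ref{size}) the lift of rank $1$ has size at most $12y^2$. Its order $h$ satisfies $2(h+1)N>g>(y+z)N$ by Lemma \ref{upper}. Hence $h\ge y$ and $h\ge z/3>3L$. Lemma \ref{lifting} gives a lift of rank $2$ and size at most $6L\cdot12y^2/y=72Ly$. This proves the claim.

\emph{Rank three.} The lift just found has $\mu\le\omega\le x$, so Lemma \ref{upper} shows that its order satisfies $4(h+2)>z$. Thus $h>z/5>3L$. Its size is at most $72Lz\le12z^2$, so Lemma \ref{lifting} applies again. We obtain a lift of rank $3$ and size
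\begin{equation}\label{small}
 M\le9L\cdot72Lz\cdot\frac5z=3240\,L^2 .
\end{equation}

For this lift put $\kappa=\delta\Pi$. Lemma \ref{volume} gives $\kappa\ge1$, and (\ref{size}) gives $M\le432\kappa$. By Lemmas \ref{plane} and \ref{upper},
\[ g<\mu+6(2M+3)N\le x+\left(\frac y\kappa+12M+18\right)N , \]
so that
\[ z<\frac y\kappa+12M+18 . \]
If $\kappa\le2$, this gives $C<12\cdot864+18$, which is false. If $\kappa>2$, it gives $z<24M+36$. By (\ref{small}) this is less than $80000L^2$, contradicting (\ref{numeric}).
\end{proof}

The choice $x=\max(\omega,\sqrt\Pi)$ yields the following

\begin{corollary}\label{asymptotic}
We always have $|g-\omega|\le2\sqrt\Pi+Ca_n$. In particular, $g/\omega\to1$ along any sequence of sets, with $n$ bounded or not, for which $g\sqrt n/a_n^{3/2}\to\infty$. Moreover, if $g>2\sqrt\Pi+Ca_n$, then $\omega>\sqrt\Pi$ and
\[ -2a_n\le g-\omega\le\frac\Pi\omega+Ca_n . \]
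\end{corollary}

We turn to sharpness. Let $k=n-2$, take integers $2\le p\le q$ with $q\ge3$, and put
\begin{equation}\label{example}
 \ell=kp,\qquad a=\ell q,\qquad A=\{a,\,a+1,\,\dots,\,a+k,\ a+\ell\}.
\end{equation}
A sum of $t$ generators, $i$ of which equal $a+\ell$, has the form $ta+i\ell+j$ with $0\le j\le k(t-i)$. If it is congruent to $-1$ modulo $a$, then $j=j'\ell+\ell-1$ with $j'\ge0$ and $i+j'\ge q-1$. It follows that $t\ge i+j/k\ge p+q-2$. Hence
\[ g\ge(p+q-2)a-1 . \]

Next we show that $\omega=(q+1)a$. Taking all numerators equal to $1$ gives $\omega\ge(q+1)a$. Suppose that fractions $b_j/(a+j)$, for $j\in\{0,\dots,k,\ell\}$, lie in an interval shorter than $1/((q+1)a)$. The integers $y_j=ab_j-(a+j)b_0$ then satisfy
\[ |y_j|<\ell,\qquad y_j\equiv-jb_0\pmod a . \]
Since $\ell$ divides $y_\ell$, we get $y_\ell=0$. So $q$ divides $b_0$, and hence $y_1$. For $j<k$ the number $y_{j+1}-y_j-y_1$ is a multiple of $a$ of absolute value less than $3\ell\le a$. Thus $y_j=jy_1$ for $j\le k$. Now $|y_1|<\ell/k\le q$ forces $y_1=0$, and all the fractions are equal.

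Finally, $\Pi/\omega=p(a+k-1)(a+k)/a$ lies between $pa$ and $(p+1)a$. This proves

\begin{theorem}\label{sharp}
For every $n\ge3$, the sets {\rm(\ref{example})} satisfy $\omega=(q+1)a\ge\sqrt\Pi$, $\ pa\le\Pi/\omega\le(p+1)a$, and
\[ g\ge\omega+\frac\Pi\omega-4a_n . \]
\end{theorem}

As $p$ and $q$ are free, neither main term in Theorem \ref{main} can be improved, whatever the order of magnitude of $\omega/\sqrt\Pi\ge1$. For $p=q\to\infty$ we have $g\sim2\sqrt\Pi\sim2\omega$. So the threshold $2\sqrt\Pi$ in Corollary \ref{asymptotic} is reached by sets with $\omega\sim\sqrt\Pi$, and the range of the formula $g\sim\omega$ cannot be extended.

\medskip

For three generators no error term is needed. Let $A=\{a<b<c\}$, so that $\Pi=abc$. The unit vectors of $\Z^3$ form a lift with $\delta=1/\Pi$. For an integer $t>\mu$, the triangle $t\cP$ has an interior lattice point, so $t$ is a combination of $a,b,c$ with positive coefficients. Thus $g+a+b+c\le\mu$, which is one half of Kannan's identity. Lemma \ref{plane} turns the inequality of Averkov and Wagner into
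\begin{equation}\label{three}
 g(a,b,c)\le x+\frac{abc}x-a-b-c\qquad(x\ge\omega).
\end{equation}

To eliminate $\omega$, note that for pairwise relatively prime $a_1,\dots,a_n$,
\begin{equation}\label{path}
 \frac1\omega\ge\min\left\{\frac1{a_n},\ \min_\pi\sum_{k=1}^{n-1}\frac1{a_{\pi(k)}a_{\pi(k+1)}}\right\},
\end{equation}
where $\pi$ runs over all permutations. Indeed, if two fractions in (\ref{omega}) coincide, their value is an integer, and any different fraction is at distance at least $1/a_n$ from it. If all the fractions are distinct, we order them and add the gaps.

Now let $1<a<b<c$ be pairwise relatively prime, and put $\sigma=a+b$ and $\tau=a+b+c$. We will show that
\begin{equation}\label{goal}
 g(a,b,c)\le\sqrt{\Pi\tau/8}-\tau/2 .
\end{equation}
If $c\ge\sigma$, then $c/\tau\ge\frac12$ and $\tau\ge2\sigma$. By Sylvester's formula,
\[ \sqrt{\frac{\Pi\tau}8}-\frac\tau2=\frac\tau2\left(\sqrt{\frac{abc}{2\tau}}-1\right)\ge\sigma\left(\frac{\sqrt{ab}}2-1\right)\ge ab-a-b\ge g(a,b,c). \]

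Suppose that $c<\sigma$. Since $ab\ge\sigma$, inequality (\ref{path}) gives $\omega\le\Pi/\sigma$, and (\ref{three}) gives $g\le\Pi/\sigma+\sigma-\tau$. So (\ref{goal}) follows if $\sqrt{\Pi\tau/8}-\Pi/\sigma\ge(\sigma-c)/2$. Using $\sigma^2\ge4ab$ and $\sqrt{\tau/(2c)}<\sqrt{3/2}<\frac54$, we find
\[ \sqrt{\frac{\Pi\tau}8}-\frac\Pi\sigma\ \ge\ \frac\Pi\sigma\left(\sqrt{\frac\tau{2c}}-1\right)\ \ge\ \frac49\cdot\frac{ab}{a+b}\cdot\frac{\sigma-c}2 . \]
This suffices unless $\frac1a+\frac1b>\frac49$. The triples left over are $(3,4,5)$, $(3,5,7)$, $(3,7,8)$ and $(4,5,7)$. Their Frobenius numbers are $2,4,5,6$, while the right-hand side of (\ref{goal}) exceeds $3,6,10,8$, respectively.

For the triple $(a,a+1,2a+1)$ put $u=a(a+1)$. Then $g=u-(2a+1)$, and the two sides of (\ref{goal}) differ by $\sqrt{u(u+1/4)}-u<\frac18$. Since additional generators cannot increase $g$, we have proved

\begin{theorem}\label{sharpbdr}
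If $1<a_1<a_2<a_3$ are pairwise relatively prime, then
\[ g(a_1,\dots,a_n)\le\left\lfloor\frac12\left(\sqrt{\tfrac12\,a_1a_2a_3\,(a_1+a_2+a_3)}-a_1-a_2-a_3\right)\right\rfloor . \]
Equality holds for all triples $(a,a+1,2a+1)$ with $a\ge2$.
\end{theorem}

\noindent{\it Remarks.} 1. The coefficient of $a_1a_2a_3(a_1+a_2+a_3)$ under the root is $1$ in (\ref{bdr}). Williams and Haijima \cite{wh} corrected the computation in \cite{bdr} and obtained the coefficient $\frac23$, with additional positive terms of lower order. Theorem \ref{sharpbdr} shows that the best coefficient is $\frac12$.

2. For general $n$, Erd\H{o}s and Graham \cite{eg} proved $g\le2a_{n-1}\lfloor a_n/n\rfloor-a_n$, Dixmier \cite{dixmier} proved $g\le a_n^2/(n-1)$, and Chen, Hu, Mao and Zhang \cite{chmz} proved
\[ g\le a_{n-1}\left\lceil\frac{a_n}{n-1}\right\rceil-a_n-1 . \]
By Lemma \ref{volume} we may take $x=a_{n-1}a_n/(n-1)$ in Theorem \ref{main}, and then $\Pi/x\le2a_n$. Up to $O(a_n)$, the last bound is therefore the worst case of ours. For pairwise relatively prime generators, (\ref{path}) provides another explicit choice of $x$, which is symmetric in all of them.

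3. Beck, Einstein and Zacks \cite{bez} conjectured that $g(a,b,c)+a+b+c\le(abc)^{5/8}$ outside certain special families, and Schlage-Puchta \cite{sp} disproved this. Corollary \ref{asymptotic} identifies the exceptions to any bound of this kind, for every $n$: above the order of $\sqrt\Pi+a_n$, the number $g$ is large exactly when $\omega$ is.

4. We have not optimized $C$, and with our value the bounds in Remark 2 remain numerically better for moderate inputs. Small constants are available if the sharp second term is given up. Lemma \ref{upper}, with $T=a_n$ and a lift attaining (\ref{ranktwo}), gives
\[ g<\omega+\frac{36\,a_n^3}{n\,\omega}+4a_n . \]
By (\ref{three}), the inequality $g\le x+\Pi/x$ holds for $n=3$ and all $x\ge\omega$. We do not know whether the term $Ca_n$ in (\ref{mainineq}) can also be dropped for $n\ge4$.

\end{document}
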